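\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Composition operators by homogenization]{Boundedness and compactness of composition operators on Segal-Bargmann spaces by homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33; Secondary 47B38, 46E22}

\begin{abstract}
T. Le characterized the bounded and the compact composition operators on Segal-Bargmann spaces over arbitrary Hilbert spaces, and computed their norms. We give a short proof of these results by adding one complex variable, which turns an affine symbol into a linear map. The pointwise inequality that boundedness imposes on the symbol says exactly that this map is a contraction. The composition operator is then a contraction followed by evaluation of the new variable. This one factorization gives boundedness, the sharp norm bound and compactness.
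\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

A mapping $\varphi$ between two sets acts on functions by $C_\varphi f=f\circ\varphi$. Given Hilbert spaces of functions on these sets, one asks when the composition operator $C_\varphi$ is bounded, when it is compact, and what its norm is; see \cite{CM95} for the classical spaces on the disc and the ball. This note concerns the Segal-Bargmann (Fock) space $\HH(E)$ over a complex Hilbert space $E$, whose reproducing kernel is $\exp\langle z,w\rangle$.

For $E=\CC^n$, the space consists of the entire functions that are square integrable against $\pi^{-n}e^{-\|z\|^2}dV(z)$. In this case the three questions were answered in \cite{CMS}.

\begin{theorem}[Carswell, MacCluer and Schuster]\label{T:CMS}
A holomorphic self-map $\varphi$ of $\CC^n$ induces a bounded operator on $\HH(\CC^n)$ exactly when $\varphi(z)=Az+b$ with $\|A\|\le1$ and $b\perp A\zeta$ for every $\zeta$ with $\|A\zeta\|=\|\zeta\|$. Then
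\[
\|C_\varphi\|^2=\exp\big(\|w_0\|^2-\|Aw_0\|^2+\|b\|^2\big)\quad\text{whenever }(I-A^*A)w_0=A^*b,
\]
and $C_\varphi$ is compact exactly when $\|A\|<1$.
\end{theorem}

Le \cite{Le11,Le17} extended this to all Hilbert spaces. His proof of boundedness goes through positive semi-definite kernels. Nordgren's criterion \cite{Nordgren} reduces the problem to the positivity of $M^2e^{\langle z,w\rangle}-e^{\langle\varphi(z),\varphi(w)\rangle}$, which is deduced from a characterization of positive quadratic kernels and the Schur product theorem. Stochel and Stochel \cite{SS} gave an independent treatment. They reduce the problem to finite dimensions by approximation and then to dimension one, where they apply Gelfand's spectral radius formula.

Our proof uses neither of these methods. Testing a bounded $C_\varphi$ on kernel functions gives an inequality $\|\varphi(z)\|^2\le\|z\|^2+t^2$ for some $t>0$, and this forces $\varphi(z)=Az+b$. Written in homogeneous form, the same inequality says that
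\[
T(z,s)=Az+(s/t)\,b
\]
is a linear contraction of the pair $(z,s)$, where $s\in\CC$. Now $f\circ\varphi$ is obtained from $f\circ T$ by setting $s=t$. Composing with a linear contraction does not increase the norm, and setting $s=t$ multiplies it by at most $e^{t^2/2}$. So the necessary condition is sufficient, with the sharp constant.

The two results to be proved are stated below. We allow different source and target spaces, as in \cite{Le17}; the case $E_1=E_2$ gives Theorems 1.3 and 1.4 of \cite{Le11}. No regularity of $\varphi$ and no separability is assumed.

\begin{theorem}[Le]\label{T:bounded}
For a mapping $\varphi:E_1\to E_2$, the operator $C_\varphi:\HH(E_2)\to\HH(E_1)$ is bounded if and only if $\varphi(z)=Az+b$, where $A$ is linear, $\|A\|\le1$, and the equation
\begin{equation}\label{E:v}
(I-A^*A)^{1/2}v=A^*b
\end{equation}
has a solution $v\in E_1$. If $v$ is the solution of least norm, then
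\[
\|C_\varphi\|=\exp\Big(\frac12\|v\|^2+\frac12\|b\|^2\Big).
\]
\end{theorem}

\begin{theorem}[Le]\label{T:compact}
For a mapping $\varphi:E_1\to E_2$, the operator $C_\varphi$ is compact if and only if $\varphi(z)=Az+b$, where $A$ is a compact linear operator, $\|A\|<1$, and $b\in E_2$.
\end{theorem}

What we believe to be new is the reduction to a linear symbol just described. Homogeneous coordinates are of course classical, and Cowen and MacCluer \cite{CM00} used them for linear fractional maps of the ball. The two lemmas of Section~\ref{S:spaces} are standard facts about Fock space (see \cite{Par}), and the first also appears in \cite{Le11,SS}. The argument that $\varphi$ is affine follows \cite{CMS,Le11}. The passage to \eqref{E:v} is a special case of Douglas's lemma \cite{Douglas} followed by completing a square, as in \cite{Le11}. All of these steps are proved below.

\section{Composition operators between Segal-Bargmann spaces}\label{S:spaces}

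\subsection{The space $\HH(E)$}
Inner products are linear in the first variable. Let $E^m$ be the space of symmetric tensors in $E^{\otimes m}$, with $E^0=\CC$, and write $z^m=z\otimes\cdots\otimes z$. The Hilbert space $\HH(E)$ consists of the functions
\begin{equation}\label{E:series}
f(z)=\sum_{m=0}^\infty\langle z^m,a_m\rangle,\qquad a_m\in E^m,\qquad \|f\|^2=\sum_{m=0}^\infty m!\,\|a_m\|^2<\infty .
\end{equation}
The series converges absolutely by the Cauchy--Schwarz inequality, and $f$ determines the $a_m$ by polarization. Homogeneous terms of different degrees are orthogonal. The choice $a_m=w^m/m!$ gives the kernel function $K_w(z)=e^{\langle z,w\rangle}$, which satisfies
\[
\langle f,K_w\rangle=f(w),\qquad \|K_w\|^2=e^{\|w\|^2}.
\]
In particular, the kernel functions span a dense subspace.

\subsection{Two basic composition operators}
The first has a linear symbol, and the second fixes the value of one variable.

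\begin{lemma}\label{L:linear}
If $T:F\to E$ is linear and $\|T\|\le1$, then $C_T:\HH(E)\to\HH(F)$ is a contraction. If $T$ is compact and $\|T\|<1$, then $C_T$ is compact.
\end{lemma}

\begin{proof}
Since $\langle (Tx)^m,a_m\rangle=\langle x^m,(T^*)^{\otimes m}a_m\rangle$, the operator $C_T$ acts on the $m$th coefficient in \eqref{E:series} by $(T^*)^{\otimes m}$. Applying $T^*$ to one tensor factor at a time shows that $\|(T^*)^{\otimes m}\|\le\|T\|^m$, which proves the first claim. If $T$ is compact, so is each $(T^*)^{\otimes m}$, by finite rank approximation. If also $\|T\|<1$, then $C_T$ is a direct sum of compact operators whose norms tend to $0$.
\end{proof}

\begin{lemma}\label{L:slice}
For $t>0$, the formula $(R_tg)(z)=g(z,t)$ defines an operator $R_t:\HH(E\oplus\CC)\to\HH(E)$ of norm $e^{t^2/2}$.
\end{lemma}

\begin{proof}
We have $\langle K_{(w,t)},K_{(z,t)}\rangle=e^{t^2}\langle K_w,K_z\rangle$. Hence $K_z\mapsto K_{(z,t)}$ extends to an operator $V$ on $\HH(E)$ that is $e^{t^2/2}$ times an isometry. Its adjoint is $R_t$, because $(V^*g)(z)=\langle g,VK_z\rangle=g(z,t)$.
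\end{proof}

\section{Boundedness of composition operators}\label{S:bounded}

\subsection{Homogenizing the symbol}
Suppose that $\varphi(z)=Az+b$ with $A:E_1\to E_2$ linear. For $t>0$ define a linear map
\[
T_t:E_1\oplus\CC\to E_2,\qquad T_t(z,s)=Az+(s/t)\,b .
\]
Then $\varphi(z)=T_t(z,t)$, so Lemmas \ref{L:linear} and \ref{L:slice} give
\begin{equation}\label{E:factor}
C_\varphi=R_t\,C_{T_t}\quad\text{and}\quad\|C_\varphi\|\le e^{t^2/2}\qquad\text{whenever }\|T_t\|\le1 .
\end{equation}

\begin{proposition}\label{P:main}
Let $\varphi:E_1\to E_2$ be any mapping, and put
\[
c=\sup_{z\in E_1}\big(\|\varphi(z)\|^2-\|z\|^2\big)\in[0,\infty].
\]
Then $C_\varphi$ is bounded if and only if $c<\infty$ and $\varphi(z)=Az+b$ with $A$ linear. In that case $\|A\|\le1$ and $\|C_\varphi\|=e^{c/2}$.
\end{proposition}

\begin{proof}
Let $C_\varphi$ be bounded. The reproducing property gives $C_\varphi^*K_z=K_{\varphi(z)}$, and taking norms yields $e^{c/2}\le\|C_\varphi\|$. For $a\in E_2$, the function $\langle\varphi(\cdot),a\rangle=C_\varphi\langle\cdot,a\rangle$ has an expansion \eqref{E:series}. For each fixed $z$,
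\[
\Big|\sum_{m=0}^\infty\lambda^m\langle z^m,a_m\rangle\Big|=|\langle\varphi(\lambda z),a\rangle|\le\|a\|\sqrt{|\lambda|^2\|z\|^2+c}\qquad(\lambda\in\CC),
\]
so the terms with $m\ge2$ vanish by Cauchy's estimates. Thus $\langle\varphi(z)-\varphi(0),a\rangle$ is linear in $z$ for every $a$, and $A=\varphi-\varphi(0)$ is linear.

Conversely, let $\varphi(z)=Az+b$ with $c<\infty$, and take $t>\sqrt c$. For $s\ne0$,
\[
\|T_t(z,s)\|^2=\frac{|s|^2}{t^2}\Big\|\varphi\Big(\frac{tz}{s}\Big)\Big\|^2\le\frac{|s|^2}{t^2}\Big(\frac{t^2\|z\|^2}{|s|^2}+t^2\Big)=\|z\|^2+|s|^2 .
\]
Letting $s\to0$ covers the case $s=0$ and shows that $\|A\|\le1$. So $\|T_t\|\le1$, and $\|C_\varphi\|\le e^{t^2/2}$ by \eqref{E:factor}. Now let $t$ decrease to $\sqrt c$.
\end{proof}

\subsection{The range condition and the norm}
It remains to compute $c$.

\begin{proof}[Proof of Theorem \ref{T:bounded}]
By Proposition \ref{P:main} we may assume that $\varphi(z)=Az+b$ with $\|A\|\le1$. With $D=(I-A^*A)^{1/2}$,
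\begin{equation}\label{E:quadratic}
\|\varphi(z)\|^2-\|z\|^2=\|b\|^2+2\operatorname{Re}\langle z,A^*b\rangle-\|Dz\|^2 .
\end{equation}
If $c<\infty$, then $2\operatorname{Re}\langle z,A^*b\rangle\le c+1$ whenever $\|Dz\|\le1$. Rotating and scaling $z$ gives $2|\langle z,A^*b\rangle|\le(c+1)\|Dz\|$ for all $z$. So $Dz\mapsto\langle z,A^*b\rangle$ is a well-defined bounded functional on $\operatorname{ran}D$. By the Riesz theorem it equals $\langle Dz,v\rangle$ for some $v\in E_1$, that is, $Dv=A^*b$.

Conversely, suppose that $Dv=A^*b$ is solvable. The solution $v$ of least norm is the one in $(\ker D)^\perp=\overline{\operatorname{ran}D}$. The right side of \eqref{E:quadratic} equals $\|b\|^2+\|v\|^2-\|Dz-v\|^2$, so $c=\|b\|^2+\|v\|^2$. Proposition \ref{P:main} now gives both the criterion and the norm.
\end{proof}

\begin{remark}
Passing to adjoints gives the other known form of the criterion \cite{Le17,SS}. We have $\|T_t\|\le1$ if and only if $t^2\ge c$: one direction is the computation in Proposition \ref{P:main}, and the other follows by setting $s=t$. Since $T_t^*a=(A^*a,\langle a,b\rangle/t)$, this condition reads
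\[
|\langle a,b\rangle|\le t\,\|(I-AA^*)^{1/2}a\|\qquad(a\in E_2).
\]
By the Riesz theorem again, it holds exactly when $b=(I-AA^*)^{1/2}u$ for some $u$ with $\|u\|\le t$. Hence, for $\|A\|\le1$, the operator $C_\varphi$ is bounded if and only if $b\in\operatorname{ran}(I-AA^*)^{1/2}$, and then $\|C_\varphi\|=e^{\|u\|^2/2}$ for the shortest such $u$.
\end{remark}

\subsection{The finite-dimensional case}
If $E_1=E_2=\CC^n$, then $\operatorname{ran}D=\operatorname{ran}D^2$ is the orthogonal complement of $\ker D=\{\zeta:\|A\zeta\|=\|\zeta\|\}$. So \eqref{E:v} is solvable exactly under the condition of Theorem \ref{T:CMS}. If $D^2w_0=A^*b$, the shortest solution is $v=Dw_0$, and $\|v\|^2=\|w_0\|^2-\|Aw_0\|^2$ gives the norm formula stated there.

\section{Compactness of composition operators}\label{S:compact}

Sufficiency comes from the same factorization, with $t$ large. For necessity we look at the leading terms of polynomials.

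\begin{proof}[Proof of Theorem \ref{T:compact}]
Let $\varphi(z)=Az+b$ with $A$ compact and $\|A\|<1$. Then $T_t$ is compact, and $\|T_t\|\le\|A\|+\|b\|/t<1$ for large $t$. By Lemma \ref{L:linear} and \eqref{E:factor}, $C_\varphi$ is compact.

Conversely, let $C_\varphi$ be compact. By Proposition \ref{P:main}, $\varphi(z)=Az+b$ with $\|A\|\le1$. For $m\ge1$ and a vector $a$, the homogeneous polynomial $p_{m,a}=\langle\cdot,a\rangle^m/\sqrt{m!}$ has norm $\|a\|^m$. For $a\in E_2$, the term of degree $m$ in
\[
(C_\varphi p_{m,a})(z)=\big(\langle z,A^*a\rangle+\langle b,a\rangle\big)^m/\sqrt{m!}
\]
is $p_{m,A^*a}(z)$. Therefore
\begin{equation}\label{E:leading}
\|A^*a\|^m\le\|C_\varphi p_{m,a}\| .
\end{equation}
The map $a\mapsto p_{1,a}$ is a conjugate-linear isometry, so the case $m=1$ shows that $A^*$ sends weakly null sequences to norm null sequences. Thus $A^*$, and hence $A$, is compact. If $\|A\|=1$, choose unit vectors $u_m$ with $\|A^*u_m\|^m\ge1/2$. The polynomials $p_{m,u_m}$ are orthonormal, so compactness gives $\|C_\varphi p_{m,u_m}\|\to0$. This contradicts \eqref{E:leading}, so $\|A\|<1$.
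\end{proof}

\end{document}
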